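\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newenvironment{state}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{A short proof of Simon's asymptotic decay lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-.5in}

\section*{Introduction}

Near a singular point of a minimal submanifold, or near infinity, the size of a
positive Jacobi field is governed by the first eigenvalue of the links of the
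tangent cones. This is elementary on a cone with smooth link. It is much less so
when the links are singular and the cone may change from scale to scale.
Simon~\cite{Sim08} proved a general theorem of this kind, for non-negative
supersolutions of $\Delta_Mu+b\cdot\nabla u+(q+a)u=0$ on the members of any
``regular multiplicity~1 class'' of submanifolds. He used it to obtain sharp
growth estimates for the gradient of entire and exterior minimal graphs. Our
purpose is to give a short proof of his main theorem in its full generality.

There are two things to show. First, the $L^p$ norm of $u$ cannot concentrate
near the singular set. In~\cite{Sim08} this rests on an isoperimetric inequality,
proved with the Besicovitch covering lemma and BV compactness, and on an infinite
iteration over the moments of $\log u$. Second, $u$ grows at the right rate along
the regular part. For this Simon passes to a limit supersolution on a cone, pairs
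it with Dirichlet eigenfunctions whose positivity is controlled uniformly over
the family of links, and analyses the resulting differential inequality. For
stable minimal hypersurfaces, Wang~\cite{Wan24} follows the same strategy more
directly, by first proving a Neumann--Sobolev inequality and a Harnack inequality
in the manner of Bombieri and Giusti~\cite{BomG72}. That route is not open for a
general class, whose members may have many sheets and thin necks. We know of no
proof of the general theorem other than the original one.

Here each half is replaced by a direct argument. For the first, we compare an
upper quantile of a function on a ball with the same quantile on the ball of half
the radius (Lemma~2.5). Summing over dyadic radii gives a pointwise bound, from
which the Sobolev inequality and the exponential integrability of $\log u$ each
follow in a few lines. For the second, we average $\log u$ over the link against
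$\psi^2$, where $\psi$ is any test function with nearly minimal Rayleigh
quotient. One integral inequality, applied on $M$ itself, bounds the radial
derivative of this average, and Jensen's inequality finishes the proof. No
eigenfunction, limit supersolution or differential inequality in the radius is
needed.

Several ingredients are borrowed. The partial Harnack inequality~4.1 is
essentially \cite[Lemma~5.7]{Sim08}. From that paper also come the idea that
compactness and reducibility control functions of small support, the volume
bounds, and the use of product test functions on the cone. Summation over dyadic
balls is the usual route from Poincar\'e to Sobolev inequalities~\cite{HajK00},
and exponential integrability is derived from a potential estimate
in~\cite[\S7.8]{GilT83}. The use of quantiles in place of means goes back to John
and Str\"omberg~\cite{Str79}; for medians on varifolds see Menne~\cite{Men16}.
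Lemma~3.1 is Picone's identity, and the finite iteration ending \S4 is
Moser's~\cite{Mos61}. No result of~\cite{Sim08} is assumed. Apart from basic
facts on Sobolev functions, we quote only the classical positivity of
supersolutions in a coordinate chart.

The main theorem is stated in \S1 and proved in \S5.

\section{Main results}

Throughout, $n\ge2$, $\kappa=\frac{n-2}2$, and $\frac n{n-2}=\infty$ if $n=2$. We
write $B_r(y)$ for the open ball in $\R^N$, $B_r=B_r(0)$,
$A(s,r)=\{s<|x|<r\}$ and $|E|=\cH^n(E)$. For a function on a submanifold $P$ we
put $\|f\|_{p,\Omega}=(\int_{P\cap\Omega}|f|^p)^{1/p}$.

We recall the setting of~\cite{Sim08}. Let $\cP$ be a family of embedded
$n$-dimensional $C^1$ submanifolds $P\subset\R^N$, each given together with an
open set $U_P\supset P$, and let $\sing P=U_P\cap\overline P\setminus P$. The
family is a \emph{regular multiplicity~1 class} if it has the following four
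properties.

\head{1.1 (Reducibility):} If $B_r(y)\subset U_P$, every component of
$P\cap B_r(y)$ belongs to $\cP$, with associated open set $B_r(y)$.

\head{1.2 (Scale invariance):} Translations and dilations of the pairs $(P,U_P)$
preserve $\cP$.

\head{1.3 (Regularity):} $\cH^{n-2}(K\cap\sing P)<\infty$ for all compact
$K\subset U_P$.

\head{1.4 (Compactness):} For each $\theta<1$, $|P\cap B_\theta|$ is bounded over
all $P\in\cP$ with $U_P\supset B_1$. Any sequence of such $P_k$ has a subsequence
which converges locally in $B_1$, in Hausdorff distance, to the empty set or to
some $P\in\cP$ with $U_P\supset B_1$. In the second case, for every compact
$K\subset P\cap B_1$ there are an open $U\supset K$ and $C^1$ diffeomorphisms
$\Psi_k:U\to U$ with $\|\Psi_k-I\|_{C^1}\to0$ and $\Psi_k(P\cap U)=P_k\cap U$ for
large $k$.

\medskip
A \emph{cone} is a dilation invariant $\C\in\cP$ with $U_\C=\R^N\setminus\{0\}$,
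and its \emph{link} is $\Sigma=\C\cap S^{N-1}$. Fix a family $\cC_0$ of cones
whose links form a compact set $\cE_0$ in the Hausdorff distance. Fix also a
family $\cQ_0=\{q_\Sigma\}_{\Sigma\in\cE_0}$ of non-negative, locally bounded
measurable functions on the links, depending continuously on $\Sigma$. As
in~\cite[1.6 and the proof of~4.4]{Sim08}, convergence of links and of functions
on them is understood through the maps of~1.4. That is, if $\Sigma_k\to\Sigma$ in
$\cE_0$ and $K\subset\Sigma$ is compact, there are an open $U\supset K$ and $C^1$
diffeomorphisms $\Phi_k:U\to U$ with
\[
\|\Phi_k-I\|_{C^1}\to0,\qquad \Phi_k(\Sigma\cap U)=\Sigma_k\cap U,\qquad
\sup_K|q_{\Sigma_k}\circ\Phi_k-q_\Sigma|\to0. \tag*{1.5}
\]
Let $\lambda_1(\cE_0)$ be the supremum, over all components $\Sigma_*$ of all
$\Sigma\in\cE_0$, of
\[
\lambda_1(\Sigma_*)=\inf\Bigl\{\int_{\Sigma_*}(|\nabla\psi|^2-q_\Sigma\psi^2):
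\psi\in C^1_c(\Sigma_*),\ \int_{\Sigma_*}\psi^2=1\Bigr\},
\]
and set
\[
\gamma_0=\kappa-\sqrt{\max\{\kappa^2+\lambda_1(\cE_0),0\}}. \tag*{1.6}
\]

Now let $\tau>0$, and let $M\in\cP$ have $U_M\supset\overline{A(\tau,3/2)}$. Let
$q\ge0$, $a$ and the vector field $b$ be measurable and locally bounded on
$M\cap A(\tau,3/2)$. We may take $b$ tangent to $M$, and we write
$h=|a|^{1/2}+|b|$. We consider $u\in W^{1,2}_{\loc}(M\cap A(\tau,3/2))$ with
\[
u\ge0,\qquad \Delta_Mu+b\cdot\nabla u+(q+a)u\le0\quad\text{weakly}. \tag*{1.7}
\]
Test functions have compact support in $M$, so nothing is assumed about $u$ near
$\sing M$. We suppose that $M$ is close to a cone $\C\in\cC_0$, with link
$\Sigma$, in Hausdorff distance:
\[
d\bigl(M\cap A(\tau,3/2),\,\C\cap A(\tau,3/2)\bigr)<\tau. \tag*{1.8}
\]
With $G=\{x:\tau\le|x|\le3/2,\ \dist(x,\sing\C)\ge\tau\}$, we further suppose
that there is a $C^1$ diffeomorphism $\Psi$ of a neighborhood of $\C\cap G$ such
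that
\[
\begin{gathered}
\Psi(\C\cap G)=M\cap G,\qquad \|\Psi-I\|_{C^1}<\tau,\\
|x|^2h(\Psi(x))+\bigl||x|^2q(\Psi(x))-q_\Sigma(x/|x|)\bigr|\le\tau
\quad\text{on }\C\cap G.
\end{gathered}\tag*{1.9}
\]
Finally, for given $\alpha,\beta>0$, we assume
\[
\|h\|_{n+\alpha,\,A(1/4,5/4)}\le\beta. \tag*{1.10}
\]
The size of $u$ at scale $r$ is measured by the normalized norm
\[
N_p(u,r)=|M\cap A(r/2,r)|^{-1/p}\,\|u\|_{p,A(r/2,r)}.
\]

\begin{state}{Theorem 1 (Simon's growth theorem).}
Let $\alpha,\beta>0$, $p\in[1,\frac n{n-2})$ and $\gamma<\gamma_0$. There is
$\varepsilon_0\in(0,\frac18)$, depending only on these numbers and on
$\cP,\cC_0,\cQ_0$, with the following property. If $0<\rho\le\varepsilon_0$ and
$0<\tau\le\varepsilon_0\rho$, and if 1.7--1.10 hold, then $N_p(u,1)<\infty$ and
\[
N_p(u,\rho)\ \ge\ N_1(u,\rho)\ \ge\ \rho^{-\gamma}N_p(u,1).
\]
\end{state}

\head{Remark:} Theorem~1 of~\cite{Sim08} asserts that
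$N_p(u,\rho)\ge\rho^{-\gamma}N_p(u,1)$ for some pair $\tau\in(0,\frac18)$,
$\rho\in(2\tau,\frac14)$, with the bound~1.10 assumed on all of $A(\tau,3/2)$. It
follows on taking $\rho=\varepsilon_0$ and $\tau=\varepsilon_0^2$.

\medskip
The asymptotic form of the result follows by iteration. Say that the data are
\emph{asymptotically conic} at $0$ (respectively at $\infty$) if, for each small
$\tau>0$, the rescaled data $r^{-1}M$, $u(r\,\cdot)$, $r^2q(r\,\cdot)$,
$r^2a(r\,\cdot)$, $rb(r\,\cdot)$ satisfy 1.7--1.10 for all sufficiently small
(respectively large) $r$. Here $\alpha,\beta$ are fixed, but the cone
$\C\in\cC_0$ may vary with $r$. This is the property through which
\cite[Theorem~2]{Sim08} is obtained.

\begin{state}{Theorem 2.}
Let $p\in[1,\frac n{n-2})$ and $\gamma<\gamma_0$. If the data are asymptotically
conic at $\infty$, then $N_p(u,r)\le r^{-\gamma}$ for all large $r$. If they are
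asymptotically conic at $0$, and $u$ does not vanish a.e.\ near $0$, then
$N_p(u,r)\ge r^{-\gamma}$ for all small $r$.
\end{state}

\head{Proof:} Apply Theorem~1 with an exponent $\gamma'\in(\gamma,\gamma_0)$,
with $\tau=\varepsilon_0^3$, and with $\rho\in[\varepsilon_0^2,\varepsilon_0]$.
Every number in $(0,\varepsilon_0]$ is a finite product of such $\rho$. Hence
$N_p(u,s)\ge(s/r)^{-\gamma'}N_p(u,r)$ whenever $s\le\varepsilon_0r$ and both
radii are large (respectively small) enough. In the first case fix $s$ and let
$r\to\infty$. In the second fix $r$ with $N_p(u,r)>0$ and let $s\to0$. \done

\section{Preliminaries on the class $\cP$}

There are $c_0,C_0>0$, depending only on $\cP$, such that
\[
\begin{aligned}
|P\cap B_r(y)|&\le C_0r^n&&\text{if }B_{2r}(y)\subset U_P,\\
|P\cap B_r(y)|&\ge c_0r^n&&\text{if }B_r(y)\subset U_P\text{ and }y\in P.
\end{aligned}\tag*{2.1}
\]
The upper bound is contained in 1.2 and~1.4. If the lower bound failed, rescaling
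would give $P_k\ni0$ with $U_{P_k}\supset B_1$ and $|P_k\cap B_1|\to0$. A limit
$P$ has $0\in\overline P$, so $P\cap B_1$ contains a compact $K$ with $|K|>0$.
Then $|P_k\cap B_1|\ge|\Psi_k(K)|\to|K|$, a contradiction. Letting $r\to0$ shows
that $c_0\le\omega_n$, the volume of the unit $n$-ball. We record three simple
facts.

\head{2.2 (Thin neighborhoods):} If $S$ is a compact subset of an open set
$\Omega$, $|S|=0$ and $\epsilon>0$, there is an open $W\supset S$ with
$|P\cap W|\le\epsilon$ for all $P\in\cP$ with $U_P\supset\Omega$. To see this,
cover $S$ by small balls with $C_0\sum r_i^n\le\epsilon$ and use~2.1.

\head{2.3 (Cutoffs):} If $Z\subset U_P$ is compact, there are Lipschitz functions
$0\le\chi_j\le1$, vanishing near $S=Z\cap\sing P$, with $\chi_j\to1$ pointwise on
$P$ and $\int_P|\nabla\chi_j|^2\to0$. This is the usual capacity argument. Given
a neighborhood $W\subset U_P$ of $S$, use~1.3 to cover $S$ by finitely many balls
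$B_{r_i}(y_i)$ with $B_{4r_i}(y_i)\subset W$ and $\sum r_i^{n-2}\le C$, where $C$
is independent of $W$. The function $\min\{1,\min_i(|x-y_i|/r_i-1)_+\}$ vanishes
near $S$ and equals $1$ outside $W$. By~2.1 its Dirichlet integral on $P$ is at
most $2^nC_0C$. Do this for a sequence of neighborhoods shrinking to $S$, each
contained in the zero set of the preceding function. The gradients are then
carried by disjoint sets, so the mean $\chi_j$ of the first $j$ functions has
Dirichlet integral at most $2^nC_0C/j$.

\head{2.4 (Poincar\'e inequality on a fixed domain):} By a \emph{piece} of a
$C^1$ manifold we mean a connected finite union of open coordinate balls, each
relatively compact in its chart. Every compact subset of a connected manifold
lies in a piece. If $D$ is a piece, or the product of a piece and a bounded
interval, then Rellich's theorem gives, in the usual way,
\[
\int_Dg^2\le C(D,\epsilon)\int_D|\nabla g|^2
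\]
for all $g\in W^{1,2}(D)$ which vanish on a set of measure at least $\epsilon$.

\medskip
Put $\delta=2^{-n-1}c_0$. For a function $f\ge0$ on $P\cap B_r(y)$, where
$B_{2r}(y)\subset U_P$, define the upper quantile
\[
m(y,r)=\min\bigl\{t\ge0:\ |\{f>t\}\cap B_r(y)|\le\delta r^n\bigr\}.
\]
On a disconnected $P$, or one with thin necks, the gradient does not control the
oscillation of $f$. It does, however, control the increase of $m$.

\begin{state}{2.5 Lemma.}
There is $C_*=C_*(\cP)>0$ such that, if $B_{2r}(y)\subset U_P$ and
$0\le f\in W^{1,2}_{\loc}(P\cap B_r(y))$, then
\[
m(y,r/2)\le m(y,r)+C_*\,r^{1-n/2}\|\nabla f\|_{2,B_r(y)}.
\]
\end{state}

\head{Proof:} By scaling take $y=0$ and $r=1$. If the lemma is false, there are
$P_k$ and $f_k$ with $d_k=m_k(0,\frac12)-m_k(0,1)>k\|\nabla f_k\|_{2,B_1}$. The
functions $g_k=2d_k^{-1}(f_k-m_k(0,1))_+$ satisfy
\[
\|\nabla g_k\|_{2,B_1}\to0,\qquad |\{g_k>0\}\cap B_1|\le\delta,\qquad
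|\{g_k>1\}\cap B_{1/2}|>2^{-n}\delta. \tag*{(1)}
\]
Pass to a subsequence with $P_k\to P$ as in~1.4. By~2.2 there is an open
$W\supset\overline B_{1/2}\cap\sing P$ with $|P_k\cap W|\le2^{-n-1}\delta$ for
all $k$. The set $K=\overline P\cap\overline B_{1/2}\setminus W$ is a compact
subset of $P$, so it meets only finitely many components of $P\cap B_1$. Each of
these has measure at least $2^{-n}c_0=2\delta$, by 1.1 and~2.1. In each, choose a
piece $D_i$ which contains its part of $K$ and has $|D_i|>\delta$. Let
$D=\bigcup D_i$, and let $\Psi_k$ be given by~1.4 for $\overline D$.

By~(1), $g_k\circ\Psi_k$ vanishes on a subset of $D_i$ of measure at least
$|D_i|-\delta-o(1)$, and its gradient tends to $0$ in $L^2(D_i)$. So
$g_k\circ\Psi_k\to0$ in $L^2(D)$ by~2.4, and $|\{g_k>1\}\cap\Psi_k(D)|\to0$.

On the other hand, $P_k\cap B_{1/2}\subset W\cup\Psi_k(D)$ for large $k$. Indeed,
if points $x_k\in P_k\cap B_{1/2}\setminus W$ converge to $x$ along a
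subsequence, then $x\in K$. The points $\Psi_k^{-1}(x_k)\in P$ also converge to
$x$, so they eventually lie in $D$. We conclude that
$|\{g_k>1\}\cap B_{1/2}|\le2^{-n-1}\delta+o(1)$, contrary to~(1). \done

\begin{state}{2.6 Corollary.}
Let $\Omega'\Subset\Omega$ be bounded open sets, with
$R=\frac15\dist(\Omega',\partial\Omega)$. Let $P\in\cP$ have $U_P\supset\Omega$,
and let $0\le f\in W^{1,2}_{\loc}(P\cap\Omega)$.

\smallskip\noindent{\upshape(a)} If $2\le\sigma<\frac{2n}{n-2}$, then
$\|f\|_{\sigma,\Omega'}\le C(\|f\|_{2,\Omega}+\|\nabla f\|_{2,\Omega})$.

\smallskip\noindent{\upshape(b)} Suppose that $|\{f>1\}\cap\Omega|\le\delta R^n$,
and that $\|\nabla f\|_{2,B_r(y)}\le Hr^{n/2-1}$ whenever
$B_{4r}(y)\subset\Omega$, where $H>0$. Then $\int_{P\cap\Omega'}e^{p_0f}\le C$,
with $p_0=1/(C_*H)$.

\smallskip\noindent Here $C$ depends only on $\cP,\Omega,\Omega'$ and on $\sigma$
or $H$.
\end{state}

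\head{Proof:} Let $r_j=2^{-j}R$ and
$T_j(y)=r_j^{1-n/2}\|\nabla f\|_{2,B_{r_j}(y)}$. At a point $y\in P$ of
approximate continuity of $f$, and for $t<f(y)$, we have
$r^{-n}|\{f>t\}\cap B_r(y)|\to\omega_n>\delta$. Thus
$f(y)\le\liminf_{r\to0}m(y,r)$, and summing~2.5 gives
\[
f(y)\le m(y,R)+C_*\sum_{j\ge0}T_j(y)\qquad\text{for a.e.\ }y\in P\cap\Omega'.
\tag*{(1)}
\]
Let $\Omega^*$ be the $R$-neighborhood of $\Omega'$. By~2.1,
$|P\cap\Omega'|\le C$, and by 2.1 and Fubini's theorem
\[
\|T_j\|_{2,\Omega'}\le C_0^{1/2}\,r_j\,\|\nabla f\|_{2,\Omega^*}. \tag*{(2)}
\]

(a) Chebyshev's inequality gives $m(y,R)\le C\|f\|_{2,\Omega}$. Interpolating
between (2) and $T_j\le r_j^{1-n/2}\|\nabla f\|_{2,\Omega}$ gives
$\|T_j\|_{\sigma,\Omega'}\le Cr_j^{1-n/2+n/\sigma}\|\nabla f\|_{2,\Omega}$. The
exponent is positive, so the series in~(1) converges in $L^\sigma$.

(b) Now $m(y,R)\le1$ and $T_j\le H$. Also $\|\nabla f\|_{2,\Omega^*}\le C$, by
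covering $\Omega^*$ with balls of radius $R$. By (1) and~(2), for each integer
$i\ge0$,
\[
|\{f>2+C_*Hi\}\cap\Omega'|\le\int_{P\cap\Omega'}\Bigl(C_*\sum_{j\ge i}T_j\Bigr)^2
\le C4^{-i}.
\]
Since $e<4$, the assertion follows. \done

\section{The logarithmic inequality}

\begin{state}{3.1 Lemma.}
Let $V$ be an open subset of $M$, and let $b,c$ be locally bounded on $V$.
Suppose that $v\in W^{1,2}_{\loc}(V)$ is locally bounded below by positive
constants and satisfies $\Delta_Mv+b\cdot\nabla v+cv\le0$ weakly. Then, for every
bounded $\phi\in W^{1,2}(V)$ with compact support,
\[
\int|\phi\nabla\log v-Y|^2\le\int\bigl(|Y|^2-c\phi^2\bigr),\qquad
Y=\nabla\phi-\tfrac12\phi b.
\]
\end{state}

\head{Proof:} The test function $\phi^2/v$ is admissible by density, and it gives
\[
\int\bigl(\phi^2|\nabla\log v|^2-2\phi\,Y\cdot\nabla\log v+c\phi^2\bigr)\le0.
\]
Add $\int|Y|^2$ to both sides. \done

Suppose now that $u$ satisfies~1.7 on $M\cap\Omega$, where $\Omega\subset U_M$ is
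open. Since $q\ge0$, the lemma applies to $v=1+u$ with $c=-|a|$. Writing
$f=\log(1+u)$ and using the triangle inequality, we obtain
\[
\|\phi\nabla f\|_{2,\Omega}\le2\|\nabla\phi\|_{2,\Omega}+2\|h\phi\|_{2,\Omega}.
\tag*{3.2}
\]
This remains true for every bounded $\phi\in W^{1,2}_{\loc}(M\cap\Omega)$ which
vanishes outside a compact subset $Z$ of $\Omega$, even if $Z$ meets $\sing M$.
For we may apply~3.2 to $\chi_j\phi$, with $\chi_j$ as in~2.3, and use Fatou's
lemma.

\section{A partial Harnack inequality}

\begin{state}{4.1 Lemma.}
Let $\Omega'\Subset\Omega$ be bounded open sets, $\alpha,\beta>0$ and
$p\in[1,\frac n{n-2})$. There are $\delta_0,C_1>0$, depending only on these data
and on $\cP$, with the following property. If $M\in\cP$, $U_M\supset\Omega$,
$\|h\|_{n+\alpha,\Omega}\le\beta$, and $u$ satisfies~1.7 on $M\cap\Omega$, then
for every $\mu>0$
\[
|\{u>\mu\}\cap\Omega|\le\delta_0\quad\Longrightarrow\quad
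\|u\|_{p,\Omega'}\le C_1\mu.
\]
\end{state}

\head{Proof:} We may take $\mu=1$. Put $v=1+u$ and $f=\log v$. Define $\ell$ by
$\frac1\ell=\frac12-\frac1{n+\alpha}$, so that $2<\ell<\frac{2n}{n-2}$ and
$\|h\phi\|_{2,\Omega}\le\beta\|\phi\|_{\ell,\Omega}$. If
$B_{4r}(y)\subset\Omega$, use~3.2 with a standard cutoff which is $1$ on $B_r(y)$
and $0$ outside $B_{2r}(y)$. By~2.1,
\[
\|\nabla f\|_{2,B_r(y)}\le Cr^{n/2-1}+Cr^{n/\ell}\le Hr^{n/2-1}. \tag*{(1)}
\]
Fix $\Omega''$ with $\Omega'\Subset\Omega''\Subset\Omega$, and let
$\delta_0=\delta\cdot(\frac15\dist(\Omega'',\partial\Omega))^n$. Since
$\{f>1\}\subset\{u>1\}$, 2.6(b) gives
\[
\int_{M\cap\Omega''}v^{p_0}\le C. \tag*{(2)}
\]

It remains to raise the exponent. Fix $\sigma$ with
$\max\{\ell,2p\}<\sigma<\frac{2n}{n-2}$. For $0<t\le p$ and $k>1$, put
$s=2t/\sigma<1$ and $w=\min\{v,k\}^{s/2}$. Then $w$ is bounded and
$|\nabla w|\le\frac s2w|\nabla f|$. For $\zeta\in C^1_c(\Omega)$,
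inequality~3.2 with $\phi=\zeta w$ gives
\[
\|\zeta\nabla w\|_{2,\Omega}\le s\bigl(\|\zeta\nabla w\|_{2,\Omega}
+\|w\nabla\zeta\|_{2,\Omega}+\beta\|\zeta w\|_{\ell,\Omega}\bigr).
\]
The first term on the right is finite by~(1), so it can be absorbed. Together
with~2.6(a) this yields $\|w\|_{\sigma,\Omega_1}\le C\|w\|_{\ell,\Omega_2}$
whenever $\Omega_1\Subset\Omega_2\Subset\Omega$. Letting $k\to\infty$,
\[
\|v\|_{t,\Omega_1}\le C\|v\|_{\theta t,\Omega_2},\qquad\theta=\ell/\sigma<1,
\tag*{(3)}
\]
where $C$ now depends also on $t,\Omega_1,\Omega_2$. Choose $j\ge1$ with
$\theta^jp\le p_0$. Apply~(3) with $t=p,\theta p,\dots,\theta^{j-1}p$ on nested
sets between $\Omega'$ and $\Omega''$, and then use~(2). \done

\section{Proof of Theorem 1}

Write $A_0=A(\frac12,1)$ and $A_1=A(\frac14,\frac54)$, and let $\delta_0,C_1$ be
given by~4.1 for $A_0\Subset A_1$. Since $|M\cap A_1|<\infty$, that lemma with
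large $\mu$ shows that $\|u\|_{p,A_0}<\infty$. For $r=\rho$ and $r=1$,
condition~1.8 provides $y\in M$ with $B_{r/8}(y)\subset A(r/2,r)$. Hence, by~2.1,
$|M\cap A(r/2,r)|$ lies between fixed positive multiples of $r^n$. The inequality
$N_p\ge N_1$ is H\"older's. To prove the remaining one, fix $\nu$ with
$\kappa-\gamma_0<\nu<\kappa-\gamma$. By~1.6,
\[
\nu>0,\qquad \kappa^2+\lambda_1(\cE_0)<\nu^2.
\]

Suppose that no $\varepsilon_0$ works. Then there are counterexamples
$M_k,\C_k,u_k,\dots$ with $\rho_k\le1/k$ and $\tau_k\le\rho_k/k$. Normalize them
by $\|u_k\|_{p,A_0}=2C_1$. Lemma~4.1 and the failure of the conclusion give,
respectively,
\[
|\{u_k>1\}\cap A_1|>\delta_0,\qquad
\rho_k^{-n}\int_{M_k\cap A(\rho_k/2,\rho_k)}u_k\le C\rho_k^{-\gamma}. \tag*{(1)}
\]
Passing to a subsequence, we may assume that $\Sigma_k\to\Sigma$, the link of a
cone $\C\in\cC_0$. From now on $k$ is large, $c$ and $C$ are positive constants
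independent of $k$, and $L=\log(1/\rho_k)\to\infty$.

\head{Step 1: Cylindrical coordinates.} By~2.2 there is an open
$W\supset\overline A_1\cap\sing\C$ with $|M_k\cap W|\le\delta_0/2$ for all $k$.
The set $K=\{x/|x|:x\in\overline\C\cap\overline A_1\setminus W\}$ is a compact
subset of $\Sigma$, so it meets finitely many components $\Sigma^i$. For each of
them choose $\psi_i\in C^1_c(\Sigma^i)$ with
\[
\int_\Sigma\psi_i^2=1,\qquad
\kappa^2+\int_\Sigma(|\nabla\psi_i|^2-q_\Sigma\psi_i^2)\le\nu^2. \tag*{(2)}
\]
Choose also pieces $D_i\Subset D_i'$ of $\Sigma^i$ such that $D_i$ contains
$K\cap\Sigma^i$ and the support of $\psi_i$. Let $\Phi_k$ be given by~1.5 for
$\bigcup\overline{D_i'}$, and let $\Psi_k$ be the map in~1.9. Put
\[
I_k=(-L-2,\log\tfrac75),\qquad J=(\log\tfrac15,\log\tfrac43),\qquad
X_k(t,\omega)=\Psi_k\bigl(e^t\Phi_k(\omega)\bigr).
\]
Since $\Sigma$ is closed in a neighborhood of $\bigcup\overline{D_i'}$, 1.5 shows
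that $\sing\C_k$ stays a fixed distance from this set. Moreover
$\tau_ke^{-t}\le e^2/k$ on $I_k$. So 1.9 applies at $e^t\Phi_k(\omega)$ for all
$(t,\omega)\in I_k\times D_i'$, and $X_k$ maps $I_k\times D_i'$ diffeomorphically
onto an open subset of $M_k\cap A(\tau_k,3/2)$. By 1.5 and~1.9, uniformly on
$I_k\times D_i'$,
\[
\begin{gathered}
e^{-t}X_k\to\omega,\qquad e^{-2t}X_k^*g_{M_k}\to dt^2+g_\Sigma,\\
e^{2t}q_k\circ X_k\to q_\Sigma,\qquad e^th_k\circ X_k\to0,
\end{gathered}\tag*{(3)}
\]
where $g_{M_k}$ and $g_\Sigma$ are the induced metrics.

We claim that $M_k\cap A_1\subset W\cup\bigcup_iX_k(J\times D_i)$. Let
$x_k\in M_k\cap A_1\setminus W$ converge to $x$ along a subsequence. By~1.8,
$x\in\overline\C$, so $x/|x|\in K$. Hence $\dist(x_k,\sing\C_k)\ge c$, and~1.9
gives $x_k=\Psi_k(y_k)$ with $y_k\in\C_k$ and $y_k\to x$. By~1.5,
$y_k/|y_k|=\Phi_k(\omega_k)$ with $\omega_k\in\Sigma$ and $\omega_k\to x/|x|$.
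Thus $(\log|y_k|,\omega_k)$ eventually lies in some $J\times D_i$, which proves
the claim.

By the claim and~(1), after passing to a subsequence there is one index $i$,
which we now omit, such that
\[
u_k\circ X_k>1\ \text{ on a subset of $J\times D$ of measure at least $c$}.
\tag*{(4)}
\]
On a connected open set, a non-negative $W^{1,2}_{\loc}$ supersolution of a
locally uniformly elliptic divergence form equation with locally bounded
coefficients is either zero or locally bounded below by positive constants
\cite[Theorem~8.18]{GilT83}. Applying this in charts, and using~(4), we see that
the second alternative holds for $u_k$ on $X_k(I_k\times D')$. So we may define
\[
F_k=\log(u_k\circ X_k)+\kappa t\ \in\ W^{1,2}_{\loc}(I_k\times D').
\]

\head{Step 2: The logarithmic inequality on the cylinder.} Gradients and double
integrals will refer to $dt^2+g_\Sigma$. Given $\xi\in C^1_c(I_k\times D')$,
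apply~3.1 to $v=u_k$, with zeroth order coefficient $q_k+a_k$ and with
$\phi\circ X_k=e^{-\kappa t}\xi$. By~(3), the covectors corresponding to $Y$ and
to $\phi\nabla\log u_k-Y$ pull back to
\[
e^{-\kappa t}\bigl(d\xi-\kappa\xi\,dt+o(1)\xi\bigr)\qquad\text{and}\qquad
e^{-\kappa t}\bigl(\xi\,dF_k-d\xi+o(1)\xi\bigr).
\]
The factor $e^{-2\kappa t}$ in their squares cancels the factor $e^{(n-2)t}$
coming from the metric. Since $\iint\xi\,\partial_t\xi=0$ and $q_\Sigma$ is
bounded on $D'$, we obtain
\[
\iint|\xi\nabla F_k-\nabla\xi|^2\le
\iint\bigl(|\nabla\xi|^2+(\kappa^2-q_\Sigma)\xi^2\bigr)
+o(1)\iint\bigl(|\nabla\xi|^2+\xi^2\bigr), \tag*{(5)}
\]
where $o(1)\to0$ as $k\to\infty$, uniformly in $\xi$.

\head{Step 3: Two test functions.} Consider the average
\[
\bar F_k(t)=\int_DF_k(t,\omega)\,\psi^2(\omega)\,d\omega,\qquad
\bar F_k\in W^{1,2}_{\loc}(I_k).
\]
First take in~(5) a fixed $\xi$ which equals $1$ on $J\times D$. This bounds
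$\nabla F_k$ in $L^2(J\times D)$. By (4) and~2.4, the negative part of
$\log(u_k\circ X_k)$ is then bounded in $L^2(J\times D)$. In particular
\[
\int_{-1}^0\bar F_k\,dt\ge-C. \tag*{(6)}
\]
Next take $\xi=\eta(t)\psi(\omega)$, where $\eta\in C^1_c(I_k)$, $0\le\eta\le1$,
$|\eta'|\le4$, and $\eta=1$ on $[-L-1,0]$. On that interval the $t$-component of
$\xi\nabla F_k-\nabla\xi$ is $\psi\,\partial_tF_k$. So the Cauchy--Schwarz
inequality, (5) and~(2) give
\[
\int_{-L-1}^0(\bar F_k')^2\,dt\le\int_{-L-1}^0\int_D\psi^2(\partial_tF_k)^2
\le\nu^2L+o(L).
\]
By Cauchy--Schwarz again, the oscillation of $\bar F_k$ on $[-L-1,0]$ is at most
$\nu L+o(L)$. With~(6), this shows that for all $t\in[-L-1,-L]$
\[
\int_D\log(u_k\circ X_k)\,\psi^2\,d\omega=\bar F_k(t)-\kappa t
\ge(\kappa-\nu)L-o(L).
\]
Jensen's inequality for the probability measure $\psi^2d\omega$ now gives
\[
\int_D(u_k\circ X_k)\,\psi^2\,d\omega\ge\rho_k^{-(\kappa-\nu)+o(1)}.
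\]
Integrate over those $t$ with $0.6\rho_k<e^t<0.9\rho_k$. For such $t$, (3) shows
that $X_k(t,\omega)\in A(\rho_k/2,\rho_k)$ and that the Jacobian of $X_k$ is at
least $c\rho_k^n$. As $\psi$ is bounded,
\[
\rho_k^{-n}\int_{M_k\cap A(\rho_k/2,\rho_k)}u_k\ge\rho_k^{-(\kappa-\nu)+o(1)}.
\]
Since $\kappa-\nu>\gamma$ and $\rho_k\to0$, this contradicts~(1). \done

\end{document}
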